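\documentclass[12pt]{amsart}

\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\calclayout

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\S}{\mathcal{S}}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Stratified Weinstein neighbourhoods: a short proof]{A short proof of the Weinstein neighbourhood theorems for stratified subspaces}
\author{Claude}
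\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Karshon, Tukachinsky, and Zimhony on the uniqueness of symplectic neighbourhoods of stratified subspaces. We average local data by partitions of unity and apply Moser's trick once. The proof needs no recursion over strata, no Euler-like vector fields, and no global deformation retraction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Normal form theorems}

By the work of Weinstein~\cite{Weinstein71,Weinstein77}, which builds on Moser's trick~\cite{Moser}, a symplectic form is determined near a submanifold, up to a diffeomorphism fixing the submanifold, by its values at the points of the submanifold. For a Lagrangian submanifold, and more generally for a coisotropic one~\cite{Gotay}, it suffices to know the pullback of the form to the submanifold.

Karshon, Tukachinsky, and Zimhony~\cite{KTZ} extended both statements to stratified subspaces that are \emph{smoothly locally trivial with conical fibers}, that is, that look near each point like the product of a stratum with a cone. Lagrangian pinwheels and mutation configurations are of this kind. The purpose of this paper is to give a simpler proof of their two theorems.

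\subsection{Results}

The following are Theorems~A and~B of~\cite{KTZ}. The terminology is recalled in Section~\ref{section:stratified}. In both statements, for $i=0,1$, we are given a symplectic manifold $(M_i,\w_i)$ and a stratified subspace $(A_i,\S_i)$ of $M_i$ that is smoothly locally trivial with conical fibers, together with a stratified diffeomorphism
\[
    g:(A_0,\S_0)\to(A_1,\S_1).
\]
Nothing is assumed to be compact.

\begin{mainTheorem}\label{thm:A}
    Suppose that $A_0$ and $A_1$ are strongly coisotropic and that $g^*\w_1=\w_0$ as Zariski forms. Then there are a symplectomorphism $\G$ from a neighbourhood of $A_0$ onto a neighbourhood of $A_1$ and a smooth family of stratified diffeomorphisms $g_t:(A_0,\S_0)\to(A_1,\S_1)$, $t\in[0,1]$, such that
    \[
        g_0=g,\qquad g_1=\G|_{A_0},\qquad g_t^*\w_1=\w_0\ \text{ as Zariski forms, for all } t.
    \]
    The isotopy $(g_t)$ can be chosen with support in any given neighbourhood of the singular part of $A_0$.
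\end{mainTheorem}

The last assertion appears in~\cite{KTZ} as a remark after the theorem. It is left open there whether one can always take $\G|_{A_0}=g$. Example~\ref{example:three_lines} shows that one cannot.

\begin{mainTheorem}\label{thm:B}
    Suppose that $G:TM_0|_{A_0}\to TM_1|_{A_1}$ is a symplectic tangent bundle isomorphism over $g$ and that $(g,G)$ is locally extendable. Then $g$ extends to a symplectomorphism from a neighbourhood of $A_0$ onto a neighbourhood of $A_1$.
\end{mainTheorem}

We deduce both theorems from the following version of Moser's trick.

\begin{mainTheorem}\label{thm:C}
    Let $(A,\S)$ be a stratified subspace of a manifold $V$, smoothly locally trivial with conical fibers, and let $O$ be a neighbourhood of its singular part. Let $\sigma_t=\sigma_0+t\alpha$, $t\in[0,1]$, be symplectic forms on $V$, where $\alpha$ vanishes on the Zariski tangent $T^ZA$. Assume that one of the following holds.
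    \begin{enumerate}[\upshape(a)]
        \item $(T^Z_aA)^{\sigma_t}\subset T_aX$ for every non-closed stratum $X$, every $a\in X$, and every $t$.
        \item $\alpha$ vanishes along $A$.
    \end{enumerate}
    Then there are a neighbourhood $U$ of $A$ and a smooth family of open embeddings $\phi_t:U\to V$, $t\in[0,1]$, starting at the inclusion, such that
    \[
        \phi_t^*\sigma_t=\sigma_0\qquad\text{and}\qquad \phi_t(X)=X\ \text{ for all } X\in\S.
    \]
    The isotopy $\phi_t|_A$ is supported in $O$, and in case \textup{(b)} it is the identity.
\end{mainTheorem}

\subsection{Relation to earlier work}

\subsubsection{Existing proofs}

In~\cite[Section~5]{KTZ}, Theorem~\ref{thm:A} is proved by recursion on the dimension of strata. Around each stratum, the authors construct a bundle isomorphism, a diffeomorphism, a tubular neighbourhood coming from an Euler-like vector field~\cite{BLM}, and a cut-off Moser flow. Each of these is matched with the previous step on a system of nested neighbourhoods. Their proof of Theorem~\ref{thm:B} is separate. It relies on a smooth weak deformation retraction of a neighbourhood to $A_0$, which Zimhony~\cite{Zimhony} obtains by constructing commutative control data.

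For germs of quasi-homogeneous sets, a relative Poincar\'e Lemma and a Darboux-type theorem were proved earlier by Domitrz, Janeczko, and Zhitomirskii~\cite{DJZ04,DJZ08}.

\subsubsection{The new proof}

We treat all the strata at once. Three observations make this possible.
\begin{enumerate}
    \item Non-degeneracy of the straight path from $\w_0$ to $F^*\w_1$ along $A_0$ follows from an inequality that is linear in the differential of the extension $F$ of $g$. So it survives averaging of local extensions, although the dimension of the Zariski tangent jumps (Proposition~\ref{proposition:good_extension}).
    \item Any average, by a partition of unity, of local primitives of $\alpha$ that vanish on $T^ZA$ coincides \emph{along $A$} with a true primitive (Lemma~\ref{lemma:patching}). So only local retractions are needed.
    \item Each local primitive vanishes at the centre of its chart. So, if the charts are small, the Moser vector field is bounded along $A$, and its flow exists without any cut-off.
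\end{enumerate}

Three ingredients come from~\cite[Sections~3--5]{KTZ} and are reproved here: averaging extensions in a Euclidean space, the fact that the homotopy operator preserves vanishing on $T^ZA$, and the use of strong coisotropy to make the Moser vector field tangent to strata. The formula in Lemma~\ref{lemma:patching} is a relative case of the \v{C}ech--de Rham argument~\cite[Sections~8--9]{BottTu}, and the inequality in (1) is a partial form of Gromov's taming condition~\cite{Gromov}. The only results that we use without proof are textbook facts on smooth manifolds, as in~\cite{Lee}, and elementary symplectic linear algebra.

\subsection{Outline}
Section~\ref{section:stratified} collects the definitions.
In Section~\ref{section:extending}, we extend $g$ to a neighbourhood.
In Section~\ref{section:moser}, we patch local primitives and obtain Theorems~\ref{thm:C} and~\ref{thm:B}.
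Section~\ref{section:coisotropic} contains the proof of Theorem~\ref{thm:A}.
Section~\ref{section:example}, which the proofs do not use, shows that the isotopy in Theorem~\ref{thm:A} is necessary.

\section{Stratified differential spaces}\label{section:stratified}

Manifolds are Hausdorff, second countable, and without boundary. Neighbourhoods are open. A partition of unity subordinate to open sets $\{U_j\}$ is a family of smooth functions $\rho_j\geq0$ on $\bigcup U_j$ with sum $1$ and with locally finite supports $\supp\rho_j\subset U_j$.

\subsection{Zariski tangents}

Let $A$ be a closed subset of a manifold $M$. A map defined on $A$ is \textbf{smooth} if near each point it is the restriction of a smooth map of manifolds. A \textbf{diffeomorphism} between such subsets is a smooth bijection with a smooth inverse. The \textbf{Zariski tangent} at $a\in A$ is
\[
    T^Z_aA=\bigcap_h\ker d_ah\ \subset\ T_aM,
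\]
where $h$ ranges over the smooth functions that are defined near $a$ and vanish on $A$. This agrees with the definition by derivations in~\cite{KTZ}, because $C^\infty(A)$ is the quotient of $C^\infty(M)$ by the ideal of functions vanishing on $A$. Linear duality and the chain rule give the following facts.
\begin{enumerate}[label=(Z\arabic*)]
    \item\label{Z:covector} Every covector at $a$ that annihilates $T^Z_aA$ equals $d_ah$ for some $h$ as above.
    \item\label{Z:path} The velocity vectors of a smooth path in $A$ belong to $T^ZA$.
    \item\label{Z:map} If $g:A\to A'$ is smooth and $F$ extends it near $a$, then $D_aF$ restricts to a map $D^Z_ag:T^Z_aA\to T^Z_{g(a)}A'$ that does not depend on $F$. If $g$ is a diffeomorphism, then $D^Z_ag$ is an isomorphism.
\end{enumerate}

A form \textbf{vanishes along} a set $B$ if it is zero on $T_bM$ for every $b\in B$ in its domain. It \textbf{vanishes on $T^ZA$} if its restriction to $T^Z_aA$ is zero for every $a\in A$ in its domain. The equality $g^*\w_1=\w_0$ holds \textbf{as Zariski forms} if every $D^Z_ag$ pulls the restriction of $\w_1$ back to the restriction of $\w_0$.

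\subsection{Stratified subspaces}

A \textbf{stratified subspace} $(A,\S)$ of $M$ is a closed subset $A$ with a locally finite partition $\S$ into submanifolds, the \textbf{strata}, such that a stratum that meets the closure of another stratum is contained in that closure. Its \textbf{singular part} $\Sigma$ consists of the points that lie in the closure of a stratum other than their own. A \textbf{stratified diffeomorphism} is a diffeomorphism that carries each stratum onto a stratum.

\begin{definition}[\cite{Zimhony,KTZ}]\label{definition:conical}
    We say that $(A,\S)$ is \textbf{smoothly locally trivial with conical fibers} if around each point of each stratum $X$ there are coordinates $(x,y)\in\R^k\times\R^{n-k}$ on $M$ with the following properties.
    \begin{enumerate}
        \item $X$ is given by $y=0$.
        \item Each stratum $Y\neq X$ with $X\subset\overline Y$ is given by $y\in C_Y$, where the set $C_Y\subset\R^{n-k}\setminus\{0\}$ satisfies $tC_Y\subset C_Y$ for $0<t\leq1$.
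    \end{enumerate}
\end{definition}

We use this condition only through the next lemma.

\begin{lemma}\label{lemma:balls}
    Let $(A,\S)$ be as in Definition~\ref{definition:conical} and let $p\in X\in\S$. There are arbitrarily small balls $B$, centred at $p=(0,0)$ in coordinates $(x,y)$, such that
    \begin{enumerate}[\upshape(1)]
        \item every stratum that meets $B$ contains $p$ in its closure;
        \item $X\cap B=\{y=0\}$;
        \item $A\cap B$ is invariant under $(x,y)\mapsto(sx,ty)$ for all $s,t\in[0,1]$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Translate the coordinates of Definition~\ref{definition:conical} in the $x$ direction so that $p$ is the origin. By local finiteness, (1) holds for all sufficiently small balls. Then every stratum $Y$ that meets $B$ satisfies $X\subset\overline Y$, and (2) and (3) follow from the definition.
\end{proof}

We call such a $B$ a \textbf{conical ball} around $p$.

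\begin{definition}[\cite{KTZ}]
    Let $\w$ be a symplectic form on $M$, and denote $\w$-orthogonals by a superscript $\w$. We say that $(A,\S)$ is \textbf{strongly coisotropic} if $(T^Z_aA)^\w\subset T^Z_aA$ for all $a\in A$, and $(T^Z_aA)^\w\subset T_aX$ whenever the stratum $X$ through $a$ is not closed.
\end{definition}

\section{Extending diffeomorphisms to neighbourhoods}\label{section:extending}

\subsection{Gluing germs}

The following fact is standard in sheaf theory; cf.~\cite[II.3.3]{Godement}.

\begin{lemma}\label{lemma:gluing}
    Let $\{U_j\}$ be open subsets of a manifold that cover a subset $A$. Let $s_j$ be maps from $U_j$ to a fixed set, such that $s_i=s_j$ near each point of $A\cap U_i\cap U_j$. Then there is a map $s$ on a neighbourhood of $A$ that coincides, near each point of its domain, with one of the $s_j$.
\end{lemma}
\begin{proof}
    Work in the manifold $\bigcup U_j$. The supports of a subordinate partition of unity form a locally finite family of closed sets $C_j\subset U_j$ whose interiors cover it. Let $D_{ij}$ be the closure of $\{z\in C_i\cap C_j: s_i(z)\neq s_j(z)\}$. It lies in $U_i\cap U_j$, so by assumption it misses $A$. By local finiteness, the complement $W$ of $\bigcup D_{ij}$ is open. Set $s=s_j$ on $W\cap C_j$.
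\end{proof}

\subsection{Averaging local extensions}

Let $g:A_0\to A_1$ be a diffeomorphism between closed subsets of manifolds $M_0$ and $M_1$. A \textbf{local extension} of $g$ at $p\in A_0$ is a smooth map $F_p:U_p\to M_1$, defined on a neighbourhood of $p$, that equals $g$ on $A_0\cap U_p$.

A \textbf{tangent bundle isomorphism} $G$ over $g$ is a smooth family of linear isomorphisms $G_a:T_aM_0\to T_{g(a)}M_1$, $a\in A_0$. It is \textbf{symplectic} if every $G_a$ is. The pair $(g,G)$ is \textbf{locally extendable} if at each $p\in A_0$ there is a local extension with $D_aF_p=G_a$ for all $a\in A_0\cap U_p$.

\begin{lemma}[{cf.~\cite[Section~3]{KTZ}, \cite[Exercise~1.8.14]{GP}}]\label{lemma:averaging}
    For each $p\in A_0$, let $F_p:U_p\to M_1$ be a local extension of $g$ at $p$, and let $\{\rho_p\}$ be a partition of unity subordinate to $\{U_p\}$. Then $g$ extends to a smooth map $F$ from a neighbourhood of $A_0$ to $M_1$, with
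    \begin{equation}\label{equation:average_differential}
        D_aF=\sum_p\rho_p(a)\,D_aF_p\qquad\text{for all } a\in A_0.
    \end{equation}
    If all these linear maps are invertible, then $F$ restricts to a diffeomorphism from a neighbourhood of $A_0$ onto a neighbourhood of $A_1$.
\end{lemma}
\begin{proof}
    Embed $M_1$ in some $\R^N$ and let $\pi$ be a smooth retraction of a neighbourhood of $M_1$ onto $M_1$. The $\R^N$-valued map $\sum\rho_pF_p$ equals $g$ on $A_0$, so $F\coloneqq\pi\circ\sum\rho_pF_p$ is defined near $A_0$ and extends $g$. Equation~\eqref{equation:average_differential} holds because $\sum F_p(a)\,d_a\rho_p=g(a)\sum d_a\rho_p=0$ and $D\pi$ is the identity on $TM_1$.

    Suppose that $DF$ is invertible along $A_0$. For $b\in A_1$, let $s_b$ be a local inverse of $F$ that takes $b$ to $g^{-1}(b)$. Since $g^{-1}$ is continuous and $F$ is injective near $g^{-1}(b)$, we can shrink the domain of $s_b$ so that $s_b=g^{-1}$ at all the points of $A_1$ in it. By uniqueness of local inverses, any two of the $s_b$ then agree near each point of $A_1$ at which both are defined. Lemma~\ref{lemma:gluing} yields a local diffeomorphism $s$, defined near $A_1$, with $F\circ s=\Id$ and $s|_{A_1}=g^{-1}$. So $s$ is a diffeomorphism onto a neighbourhood of $A_0$, and its inverse is a restriction of $F$.
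\end{proof}

\section{Relative Poincar\'e Lemma and Moser's trick}\label{section:moser}

\subsection{Relative Poincar\'e Lemma}

Let $(A,\S)$ be a stratified subspace of a manifold $V$, smoothly locally trivial with conical fibers, and let $\alpha$ be a closed $2$-form on $V$ that vanishes on $T^ZA$. A \textbf{relative primitive} is a $1$-form $\beta$ on an open subset of $V$ that satisfies $d\beta=\alpha$ and vanishes on $T^ZA$.

\begin{lemma}\label{lemma:local_primitive}
    Let $p\in X\in\S$. On a conical ball $B$ around $p$, there is a relative primitive that vanishes along $X$. If $\alpha$ vanishes along $A$, then so does this primitive.
\end{lemma}
\begin{proof}
    Let $r_t(x,y)=(x,ty)$. For $z\in B$ and $v\in T_zB$, set
    \[
        \beta(v)=\int_0^1\alpha_{r_t(z)}\Bigl(\tfrac{d}{dt}r_t(z),\,D_zr_t(v)\Bigr)\,dt.
    \]
    The homotopy formula~\cite[Lemma~17.9]{Lee} gives $d\beta=\alpha-r_0^*\alpha$. We have $r_0^*\alpha=0$, since $r_0$ takes values in $X$ and $TX\subset T^ZA$.

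    If $z\in X$, then the first argument of $\alpha$ in the integral is zero. If $z\in A$, then $r_t(z)\in A$ by Lemma~\ref{lemma:balls}(3), which proves the last assertion. If also $v\in T^Z_zA$, then both arguments lie in $T^ZA$ by \ref{Z:path} and \ref{Z:map}, so $\beta(v)=0$.
\end{proof}

\begin{lemma}\label{lemma:patching}
    Let $\{U_j\}$ be open sets that cover $A$, let $\{\rho_j\}$ be a subordinate partition of unity, and let $\beta_j$ be a relative primitive on $U_j$. Then on some neighbourhood of $A$ there is a $1$-form $\beta$ such that $d\beta=\alpha$ and
    \begin{equation}\label{equation:average_primitive}
        \beta=\sum_j\rho_j\beta_j\qquad\text{along } A.
    \end{equation}
    In particular, $\beta$ is a relative primitive.
\end{lemma}
\begin{proof}
    For $q\in A$, let $I(q)$ be the finite set of indices $j$ with $q\in\supp\rho_j$. Choose a conical ball $B_q$ around $q$ that lies in $U_j$ for $j\in I(q)$ and misses $\supp\rho_j$ for $j\notin I(q)$. Fix $i\in I(q)$. For $j\in I(q)$ and $z\in B_q$, let $f_j(z)$ be the integral of the closed form $\beta_j-\beta_i$ over the segment from $q$ to $z$, so that $df_j=\beta_j-\beta_i$. If $z\in A$, then the segment lies in $A$ by Lemma~\ref{lemma:balls}(3), so $f_j(z)=0$ by \ref{Z:path}. On $B_q$, define
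    \[
        \beta^q\coloneqq\beta_i+d\Bigl(\sum_{j\in I(q)}\rho_jf_j\Bigr)=\sum_{j\in I(q)}\rho_j\beta_j+\sum_{j\in I(q)}f_j\,d\rho_j.
    \]
    The first expression shows that $d\beta^q=\alpha$, and the second that $\beta^q$ satisfies~\eqref{equation:average_primitive}.

    By Lemma~\ref{lemma:gluing}, it remains to show that $\beta^q=\beta^{q'}$ near each $a\in A\cap B_q\cap B_{q'}$. Let $i'$ and $f'_j$ be the data chosen for $q'$. Near $a$, only the indices $j\in I(a)\subset I(q)\cap I(q')$ contribute to the sums. For each of them, $f_j-f'_j$ vanishes at $a$ and has differential $\beta_{i'}-\beta_i$. Hence, near $a$, all these differences are one function $h$, and $\beta^q-\beta^{q'}=h\sum_jd\rho_j=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
    Fix a complete Riemannian metric on $V$. For each $p\in A$, let $\beta_p$ be the form given by Lemma~\ref{lemma:local_primitive} on a conical ball around $p$, and define vector fields $\xi^p_t$ by $\iota_{\xi^p_t}\sigma_t=-\beta_p$. They vanish at $p$. So $p$ has a neighbourhood $U_p$, contained in the ball, on which $\norm{\xi^p_t}<1$ for all $t\in[0,1]$. If $p\in\Sigma$, we also take $U_p\subset O$.

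    Choose a partition of unity $\{\rho_p\}$ subordinate to $\{U_p\}$. Lemma~\ref{lemma:patching} gives a relative primitive $\beta$ on a neighbourhood $V'$ of $A$. Define $\xi_t$ on $V'$ by $\iota_{\xi_t}\sigma_t=-\beta$. By~\eqref{equation:average_primitive},
    \begin{equation}\label{equation:average_field}
        \xi_t(a)=\sum_p\rho_p(a)\,\xi^p_t(a)\quad\text{and hence}\quad\norm{\xi_t(a)}<1,\qquad\text{for all } a\in A.
    \end{equation}

    \emph{The vector field is tangent to the strata.}
    In case (b), every $\beta_p$ vanishes along $A$, and so does $\xi_t$. In case (a), let $a\in X\in\S$. Since $\beta$ vanishes on $T^ZA$, we have $\xi_t(a)\in(T^Z_aA)^{\sigma_t}$, so $\xi_t(a)\in T_aX$ if $X$ is not closed. Next, consider any $p$ with $a\in U_p$. By Lemma~\ref{lemma:balls}(1), $p\in\overline X$. If $X$ is closed, or if $p\notin\Sigma$, this forces $p\in X$, and then $\xi^p_t(a)=0$ by Lemma~\ref{lemma:local_primitive}. So, by~\eqref{equation:average_field}, $\xi_t$ vanishes along the closed strata, and $\xi_t|_A$ is supported in $\bigcup_{p\in\Sigma}\supp\rho_p\subset O$.

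    \emph{The flow exists and preserves the strata.}
    Let $\gamma:I\to V'$, where $I\subset[0,1]$ is an interval, be a maximal integral curve of $(\xi_t)$ that meets $A$. For each stratum $X$, the set $\gamma^{-1}(X)$ is open in $I$, by local existence of integral curves in $X$ and their uniqueness in $V'$. The set $\gamma^{-1}(V'\setminus A)$ is open too. These sets partition $I$, so $\gamma$ stays in one stratum. By~\eqref{equation:average_field}, it then stays in the intersection of $A$ with a closed metric ball of radius $1$. This is a compact subset of $V'$, so $I=[0,1]$.

    Let $U$ be the open set of points from which the flow $\phi_t$ of $(\xi_t)$, started at time $0$, exists up to time $1$. Applying the last paragraph to the curves that meet a stratum $X$ at time $0$ gives $X\subset U$ and $\phi_t(X)\subset X$. Applying it to those that meet $X$ at time $t$ gives $\phi_t(X)=X$. The assertions about $\phi_t|_A$ follow from those about $\xi_t|_A$. Finally,
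    \[
        \frac{d}{dt}\phi_t^*\sigma_t=\phi_t^*\bigl(\alpha+d\iota_{\xi_t}\sigma_t\bigr)=\phi_t^*(\alpha-d\beta)=0. \qedhere
    \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
    Apply Lemma~\ref{lemma:averaging} to local extensions whose differentials equal $G$ along $A_0$. We obtain a diffeomorphism $F$, from a neighbourhood $V$ of $A_0$ onto a neighbourhood of $A_1$, that extends $g$ and satisfies $DF=G$ along $A_0$. The form $\alpha=F^*\w_1-\w_0$ vanishes along $A_0$. So, after shrinking $V$, the forms $\sigma_t=\w_0+t\alpha$, $t\in[0,1]$, are symplectic. With $\phi_t$ from case (b) of Theorem~\ref{thm:C}, the map $F\circ\phi_1$ is the required symplectomorphism.
\end{proof}

\section{Symplectic normal form in the coisotropic case}\label{section:coisotropic}

\subsection{Linear algebra}

The first lemma is a standard case of Witt's theorem.

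\begin{lemma}\label{lemma:witt}
    For $i=0,1$, let $Z_i$ be a coisotropic subspace of a symplectic vector space $(E_i,\w_i)$. Every linear isomorphism $\ell:Z_0\to Z_1$ that preserves the forms extends to a symplectic isomorphism $E_0\to E_1$.
\end{lemma}
\begin{proof}
    The subspace $K_i=Z_i^{\w_i}$ is the kernel of $\w_i|_{Z_i}$, so $\ell(K_0)=K_1$. Write $Z_0=K_0\oplus S_0$ and put $S_1=\ell(S_0)$. Then $S_i$ is symplectic, $E_i=S_i\oplus S_i^{\w_i}$, and $K_i$ is Lagrangian in $S_i^{\w_i}$. Complete a basis of $K_0$ and its image under $\ell$ to symplectic bases of $S_0^{\w_0}$ and $S_1^{\w_1}$, and extend $\ell$ by sending the first of these to the second.
\end{proof}

\begin{lemma}\label{lemma:positivity}
    Let $Z$ be a coisotropic subspace of a symplectic vector space $(E,\w)$, let $K=Z^\w$, and let $J$ be an $\w$-compatible complex structure. Let $\sigma$ be a $2$-form on $E$ such that
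    \[
        \sigma|_Z=\w|_Z\qquad\text{and}\qquad\sigma(k,Jk)>0\ \text{ for all } k\in K\setminus\{0\}.
    \]
    Then $Z^\sigma\subset K$, and $\sigma$ is non-degenerate.
\end{lemma}
\begin{proof}
    The orthogonal complement of $Z$ for the inner product $\w(\cdot,J\cdot)$ is $JK$. So any $v\in Z^\sigma$ can be written as $v=z+Jk$ with $z\in Z$ and $k\in K\subset Z$. Then
    \[
        0=\sigma(k,v)=\w(k,z)+\sigma(k,Jk)=\sigma(k,Jk),
    \]
    so $k=0$ and $v\in Z\cap Z^\sigma=Z\cap Z^\w=K$. In particular, a vector $v$ in the kernel of $\sigma$ lies in $K$. It also satisfies $\sigma(v,Jv)=0$, so it is zero.
\end{proof}

\subsection{A path of symplectic forms}

\begin{proposition}\label{proposition:good_extension}
    Under the assumptions of Theorem~\ref{thm:A}, $g$ extends to a diffeomorphism $F$ from a neighbourhood $V$ of $A_0$ onto a neighbourhood of $A_1$, such that the forms
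    \[
        \sigma_t=(1-t)\w_0+tF^*\w_1,\qquad t\in[0,1],
    \]
    are symplectic on $V$, agree with $\w_0$ on $T^ZA_0$, and satisfy $(T^Z_aA_0)^{\sigma_t}\subset(T^Z_aA_0)^{\w_0}$ for all $a\in A_0$.
\end{proposition}
\begin{proof}
    Fix an $\w_0$-compatible almost complex structure $J$ on $M_0$.

    Let $p\in A_0$. By Lemma~\ref{lemma:witt}, $D^Z_pg$ extends to a symplectic isomorphism $L:T_pM_0\to T_{g(p)}M_1$. In particular, these spaces have the same dimension. Take any local extension $f$ of $g$ at $p$, and use coordinates on $M_1$ near $g(p)$. The linear map $L-D_pf$ vanishes on $T^Z_pA_0$. By \ref{Z:covector}, applied to each component, it equals $D_ph$ for a vector-valued function $h$ that vanishes on $A_0$. Thus $F_p\coloneqq f+h$ is a local extension of $g$ with $D_pF_p=L$. Since $F_p^*\w_1$ equals $\w_0$ at $p$, we can take the domain $U_p$ of $F_p$ so small that
    \[
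        (F_p^*\w_1)(v,Jv)>0\qquad\text{for all non-zero } v\in TU_p.
    \]

    Let $F$ be the extension of $g$ that Lemma~\ref{lemma:averaging} produces from the $F_p$. Let $a\in A_0$, and write $Z=T^Z_aA_0$ and $K=Z^{\w_0}\subset Z$. On $Z$, the map $D_aF$ and all the maps $D_aF_p$ with $a\in U_p$ coincide with $D^Z_ag$. Hence $\sigma_t|_Z=\w_0|_Z$, and for non-zero $k\in K$ equation~\eqref{equation:average_differential} gives
    \begin{align*}
        (F^*\w_1)(k,Jk)&=\sum_p\rho_p(a)\,\w_1\bigl(D^Z_ag(k),\,D_aF_p(Jk)\bigr)\\
        &=\sum_p\rho_p(a)\,(F_p^*\w_1)(k,Jk)>0.
    \end{align*}
    Since also $\w_0(k,Jk)>0$, Lemma~\ref{lemma:positivity} applies to each $\sigma_t$. So $Z^{\sigma_t}\subset K$, and $\sigma_t$ is non-degenerate at $a$. Taking $t=1$, we see that $D_aF$ is injective, hence invertible. By Lemma~\ref{lemma:averaging} and the compactness of $[0,1]$, there is a neighbourhood $V$ of $A_0$ on which $F$ is an open embedding and all the $\sigma_t$ are non-degenerate.
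\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
    Take $F$, $V$, and $\sigma_t$ from Proposition~\ref{proposition:good_extension}. Since $A_0$ is strongly coisotropic, case (a) of Theorem~\ref{thm:C} applies, with $O$ the intersection of $V$ with the given neighbourhood of the singular part. Let $\phi_t:U\to V$ be the resulting embeddings, and set
    \[
        \G=F\circ\phi_1,\qquad g_t=g\circ\phi_t|_{A_0}.
    \]
    Then $\G$ is a diffeomorphism from $U$ onto a neighbourhood of $A_1$, and $\G^*\w_1=\phi_1^*\sigma_1=\w_0$. Each $\phi_t$ is an open embedding that carries every stratum onto itself. So $(g_t)$ is a smooth family of stratified diffeomorphisms from $g$ to $\G|_{A_0}$, and it is supported in $O$. Finally, $D\phi_t$ preserves $T^ZA_0$, and on $T^ZA_0$ the forms $\sigma_1$ and $\sigma_t$ agree. Hence, as Zariski forms,
    \[
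        g_t^*\w_1=\phi_t^*\sigma_1=\phi_t^*\sigma_t=\w_0. \qedhere
    \]
\end{proof}

\section{An explicit example}\label{section:example}

We show that in Theorem~\ref{thm:A} one cannot require $\G|_{A_0}=g$. The obstruction is an instance of the \emph{algebraic restrictions} of~\cite{DJZ08}, but it can be seen directly.

\begin{example}\label{example:three_lines}
    Let $A_0=A_1=A=\{xy(x-y)=0\}\subset\R^2$, stratified by the origin and six open rays, and let
    \[
        \w_0=dx\wedge dy,\qquad\w_1=e^x\,dx\wedge dy,\qquad g=\Id_A.
    \]
    At the origin, the Zariski tangent is $\R^2$ and the two forms agree. At every other point of $A$, the Zariski tangent is the tangent line to the ray, which is Lagrangian for both forms. So the assumptions of Theorem~\ref{thm:A} hold.

    Let $\G=\Id+u$ be any smooth extension of $g$ near the origin. Since $u$ vanishes on the three lines, so does each homogeneous term of its Taylor series at the origin. Each such term is therefore divisible by $xy(x-y)$. Writing $r$ for the distance to the origin, we get $u=O(r^3)$ and $Du=O(r^2)$, and so
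    \[
        \G^*\w_1=\bigl(1+x+O(r^2)\bigr)\,dx\wedge dy.
    \]
    This differs from $\w_0$ on every neighbourhood of the origin. Thus no symplectomorphism extends $g$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BottTu}
R.~Bott and L.~W. Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{BLM}
H.~Bursztyn, H.~Lima, and E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312.

\bibitem{DJZ04}
W.~Domitrz, S.~Janeczko, and M.~Zhitomirskii, \emph{Relative Poincar\'e lemma, contractibility, quasi-homogeneity and vector fields tangent to a singular variety}, Illinois J. Math. \textbf{48} (2004), 803--835.

\bibitem{DJZ08}
W.~Domitrz, S.~Janeczko, and M.~Zhitomirskii, \emph{Symplectic singularities of varieties: the method of algebraic restrictions}, J. Reine Angew. Math. \textbf{618} (2008), 197--235.

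\bibitem{Godement}
R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{Gotay}
M.~J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982), 111--114.

\bibitem{Gromov}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{GP}
V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.

\bibitem{KTZ}
Y.~Karshon, S.~B. Tukachinsky, and Y.~Zimhony, \emph{Weinstein neighbourhood theorems for stratified subspaces}, arXiv:2507.04897.

\bibitem{Lee}
J.~M. Lee, \emph{Introduction to smooth manifolds}, second edition, Graduate Texts in Mathematics 218, Springer, 2013.

\bibitem{Moser}
J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Weinstein71}
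A.~Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Advances in Math. \textbf{6} (1971), 329--346.

\bibitem{Weinstein77}
A.~Weinstein, \emph{Lectures on symplectic manifolds}, CBMS Regional Conference Series in Mathematics 29, American Mathematical Society, 1977.

\bibitem{Zimhony}
Y.~Zimhony, \emph{Commutative control data for smoothly locally trivial stratified spaces}, arXiv:2310.19371.

\end{thebibliography}

\end{document}
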